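# Complete mixing in a planar, curved channel using slip cells of random length

Claude

*Autonomous unpublished manuscript*

We propose an aperiodic version of the curved micromixer in which slip alternates between the top and bottom walls. The periodic mixer is known from computed Poincaré sections to be chaotic, but it retains unmixed islands. We prove that arbitrarily small random variations of the cells remove them. The flow is described by Dean's small-curvature solution, with junctions that conserve flux. A rectangular channel with random bend angles and widths mixes completely for every positive slip length and Reynolds number. A round tube with random bend angles mixes exponentially at small slip contrast, at a rate proportional to the square of the contrast, and this order is sharp. Larger contrasts also mix exponentially if the contrast is randomized. With molecular diffusion, the mixing length of the tube is of the optimal order log Pe. All results hold for co-rotating and counter-rotating Dean vortices.

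## I. INTRODUCTION

Passive micromixers rely on a secondary flow whose pattern changes along the channel. The twisted pipe reorients the Dean vortices of a bend [1,2], and the herringbone mixer moves the separatrix between two vortices [3]. Garg, Picardo and Pushpavanam [4] showed how to move the separatrix in a planar bend, by placing slip on the top and bottom walls in turn. Their Poincaré sections show chaotic regions together with KAM tori, which prevent mixing over the whole cross section. They also noted that the theorems on linked twist maps [5] do not cover such separatrix flows.

Aperiodic protocols have long been used to break up islands in computations [6,7]. Rigorous results came later. Building on Ref. 8, Blumenthal, Coti Zelati and Gvalani [9] proved exponential mixing for randomly shifted shears, and Cooperman [10] did so for shears of random duration. There are now results with diffusion [11] and for cellular, spherical and vortex flows [12–14]. DeWitt, Dolgopyat and Zhang [15,16] obtain spectral gaps for general random diffeomorphisms that expand covectors on average. All these theorems concern domains without walls. Hu [17] treats domains with walls, but constructs the two stirring fields, chooses the switching times and obtains no rate.

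In a micromixer the fields are dictated by the momentum equations. The wall is an invariant curve, and the two kinds of cell may be almost identical. We give a criterion for exponential mixing that allows for these features, and we verify it in closed form for Dean flow with slip. A separate argument gives complete mixing in the rectangular channel of Ref. 4. To our knowledge these are the first proofs of complete mixing for a Dean mixer.

Section II describes the design and states the results. Section III establishes the criterion. Section IV applies it to the tube and then treats the rectangle. Section V includes diffusion and estimates the mixing length, and Sec. VI concludes. The velocity fields are derived in the Appendix.

## II. MIXER DESIGN AND VELOCITY FIELD

A unit cell consists of two bends, or half cells. The first is more slippery at the top and the second at the bottom. They turn the same way in the *circlet* and opposite ways in the *serpentine*. As in Ref. 4, the curvature is small and the flow in each half cell is fully developed. Let $x$ be horizontal, $y$ vertical and $\nabla^\perp=(\partial_y,-\partial_x)$. The axial velocity $w$ and the secondary stream function $\psi$ satisfy

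$$-\Delta w=C_1,\qquad \Delta^2\psi=C_2\,\partial_y(w^2). \tag{1}$$

On the wall $\psi=0$, and both $w$ and $\nabla^\perp\psi$ obey Navier's condition. The constants $C_1>0$ and $C_2\ne0$ only fix units.

A tracer crossing a bend of angle $\Theta$ follows the field $\nabla^\perp\psi/w$ for a duration $t=\pm C\,\mathrm{Re}\,\Theta$. The sign alternates in the serpentine, and $C>0$ depends smoothly on the cross section and the slip.

We consider two cross sections.

- **Rectangle:** $|x|<\lambda/2$, $0<y<1$. The slip length is $k$ on the top wall (type $+$) or the bottom wall (type $-$), and the other walls do not slip.
- **Tube:** the unit disc, with slip length $k(1+b\sin\phi)$ at polar angle $\phi$. The *contrast* $b\in(-1,1)$ is positive in the first half cell and negative in the second.

Each half cell preserves its own flux measure $w\,dx\,dy$. Since $w$ changes between half cells, the direct switch used in Ref. 4 does not conserve flux, and a junction map is needed. For each cell type $i$ we choose a map $N_i$ from a reference section $(M,\mu)$ onto the physical section, carrying $\mu$ to the normalized flux measure. The junction from type $i$ to type $i'$ is $N_{i'}N_i^{-1}$.

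For the rectangle, $M$ is the unit square with Lebesgue measure and $N_i^{-1}(x,y)=(\xi,s)$. Here $\xi$ is the fraction of the flux passing to the left of $x$, and $s$ is the fraction of the flux on the vertical line through $x$ that passes below $y$. This is the Knothe–Rosenblatt rearrangement. At equal widths it moves fluid only vertically.

For the tube we use the lubrication flow in a straight connector along which $b$ changes slowly. With $\bar w_b=w_b/\int w_b$, let $Q_b$ solve the Stokes problem

$$\operatorname{div}Q_b=-\partial_b\bar w_b,\qquad \Delta\operatorname{curl}Q_b=0, \tag{2}$$

with no penetration and Navier's condition at the wall. Then $\partial_bN_b=(Q_b/\bar w_b)\circ N_b$, $N_0=\mathrm{id}$ and $\mu=\bar w_0\,dx\,dy$.

In reference coordinates, a half cell of type $i$ is the flow of the Hamiltonian field $X_i$ of $H_i=\psi_i\circ N_i$. We draw the bend angles independently and uniformly from an interval $[\Theta_1,\Theta_2]$, where $0<\Theta_1<\Theta_2$. The interval may be arbitrarily short. Once built, the channel is fixed and its flow is steady.

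Let $\mathcal H$ be the space of mean-zero functions in $L^2(\mu)$. Let $f_n\in\mathcal H$ be the deviation of the concentration from its mean after $n$ unit cells, and let $\mathbb E$ denote the average over channels. Diffusion, of strength $\kappa\propto1/\mathrm{Pe}$, is absent unless mentioned and is defined in Sec. V. Both theorems below hold for either layout, every $\mathrm{Re}>0$ in the model, and every $k>0$.

**Theorem 1 (rectangle).** Draw the aspect ratio of each half cell independently and uniformly from any interval $[\lambda_1,\lambda_2]$ with $0<\lambda_1<\lambda_2$. Then

$$\mathbb E\langle f_n,g\rangle^2\to0\qquad\text{for all real } f_0,g\in\mathcal H .$$

Thus every inlet stream of positive flux spreads uniformly over the whole section, in mean square. The statement is false for $k=0$, when the midplane is invariant.

**Theorem 2 (tube).** There is $b_0=b_0(k)>0$ with the following property. Suppose that either

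(a) the contrasts are $+b$ and $-b$, with $0<b\le b_0$ fixed; or

(b) the value of $|b|$ in each half cell is drawn independently and uniformly from any interval $[b_1,b_2]$ with $0<b_1<b_2<1$.

Then there is $\gamma>0$, independent of $\kappa\ge0$, such that

$$\mathbb E\langle f_n,g\rangle^2\le e^{-\gamma n}\|f_0\|^2\|g\|^2\qquad\text{for all } n \text{ and all real } f_0,g\in\mathcal H. \tag{3}$$

In case (a) one may take $\gamma=cb^2$. For $\kappa=0$ and small $b$, (3) fails when $\gamma>Cb^2$.

Here and below, $c$ and $C$ are positive constants independent of $n$ and $\kappa$, and of $b$ in case (a).

## III. INFINITE TIME DYNAMICS

Let $U_i(t)=e^{-tX_i}$ be the unitary operator that transports a scalar through a half cell. Following Refs. 8 and 9, we study pairs of tracers. For half cell $j=1,2$, with random type $i_j$, put $T_j=\mathbb E[U\otimes U]$ on $\mathcal H\otimes\mathcal H$, and let $T=T_2T_1$. Independence gives

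$$\mathbb E\langle f_n,g\rangle^2=\langle T^n(f_0\otimes f_0),\,g\otimes g\rangle. \tag{4}$$

We measure the failure of $F\in\mathcal H\otimes\mathcal H$ to be invariant under type $i$ by

$$\delta_i(F)=\sup_{|u|\le1}\|(U_i(u)\otimes U_i(u))F-F\|.$$

**Lemma 1.** $\ \|F\|^2-\|TF\|^2\ge c\,\mathbb E[\delta_{i_1}(F)^2+\delta_{i_2}(F)^2]$.

*Proof.* The quantity $d_j(F)=\|F\|^2-\|T_jF\|^2$ is the variance of $(U\otimes U)F$. It is at least the mean of the variance conditioned on the type.

Given the type, the duration is uniform on an interval of length $\ell\ge c$. Let $\vartheta$ be the spectral measure of $F$ for the group $U_i\otimes U_i$. The conditional variance is

$$\int\Big(1-\frac{\sin^2(\ell\omega/2)}{(\ell\omega/2)^2}\Big)d\vartheta\ \ge\ c\int\min(4,\omega^2)\,d\vartheta\ \ge\ c\,\delta_i(F)^2 .$$

Hence $d_j(F)\ge c\,\mathbb E\,\delta_{i_j}(F)^2$. The durations are bounded, so also $\|T_1F-F\|^2\le Cd_1(F)$. The lemma now follows from

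$$\|F\|^2-\|TF\|^2=d_1(F)+d_2(T_1F),\qquad \delta_{i_2}(F)\le\delta_{i_2}(T_1F)+2\|T_1F-F\|.\quad\square$$

To obtain a spectral gap we must exclude almost invariant $F$. We do so through invariant states, an idea from Bekka's theory of amenable representations [18]. A *state* is a positive linear functional $\sigma$ on the bounded operators of $L^2(\mu)$ with $\sigma(1)=1$. A unit vector $F$ defines the state $\sigma_F(B)=\langle(B\otimes1)F,F\rangle$, which vanishes on the projection onto constants.

For the rest of this section, $M$ is the closed disc and $\mu$ has a smooth positive density. Vector fields are smooth, preserve $\mu$ and are tangent to the wall. We use three kinds of *test operator*:

- multiplication by smooth functions;
- finite-rank operators with smooth kernels;
- classical pseudodifferential operators of order zero whose kernels have compact support in the interior.

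The commutator $[X,B]$ of a vector field with a test operator is a test operator of the same kind. Its norm is at most $C_B\|X\|_{C^N}$ for some $N$. Applying $\sigma_F$ to the identity

$$e^{X_i}Be^{-X_i}-B=\int_0^1e^{uX_i}[X_i,B]e^{-uX_i}\,du$$

gives

$$|\sigma_F([X_i,B])|\le2\delta_i(F)\,\big(\|B\|+\|[X_i,B]\|\big). \tag{5}$$

**Proposition 2.** Suppose that the fields $X$ and $Y$ satisfy the following conditions.

(C1) Their flows together can carry any interior point to any other.

(C2) On the wall, $X$ has a finite nonempty set of zeros, and $Y$ vanishes at none of them.

(C3) On some open annulus $\Omega$ there are action–angle coordinates with $X=\omega(I)\partial_\alpha$, where $\omega\neq0$ and $\omega'\ne0$.

Then no state $\sigma$ that vanishes on the projection onto constants satisfies $\sigma([X,B])=\sigma([Y,B])=0$ for all test operators $B$.

*Proof.* Suppose that $\sigma$ does. On $\Omega$ write $Y=G_\alpha\partial_I-G_I\partial_\alpha$, where $G$ is a Hamiltonian of $Y$. By (C1), $G_\alpha\not\equiv0$, since otherwise each closed orbit in $\Omega$ would be invariant under both flows.

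*Step 1: $\sigma$ vanishes on compact operators.* On these operators $\sigma=\operatorname{Tr}(\varrho\,\cdot)$, with $\varrho\ge0$ of trace class and $\varrho1=0$. The finite-rank test operators show that $\varrho$ commutes with both flows. Let $V$ be the eigenspace of a positive eigenvalue of $\varrho$. It is a finite-dimensional subspace of $\mathcal H$ that is invariant under both flows, and hence under $X$ and $Y$.

The space $V$ is spanned by eigenfunctions of $X$. Since $\omega$ is strictly monotone, a Fourier expansion in $\alpha$ shows that these are independent of $\alpha$ on $\Omega$. So for $f\in V$, both $f$ and $Yf$ are independent of $\alpha$ there. But $Yf=G_\alpha f_I$ has zero $\alpha$-average. Therefore $Xf=Yf=0$ on $\Omega$.

Let $V_0$ consist of the members of $V$ that vanish on $\Omega$. It contains $XV$ and $YV$, so it is invariant under both flows. By (C1) the images of $\Omega$ cover the interior, so $V_0=0$.

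Thus every $f\in V$ is invariant under both flows. It is constant on a small disc where $X$ and $Y$ are independent, and hence everywhere by (C1). Its mean is zero, so $f=0$. This proves that $\varrho=0$.

*Step 2: no mass lies on the wall.* On multiplication operators, $\sigma$ is a probability measure $m$ on $M$, invariant under both flows. By Poincaré recurrence for $X$, the restriction of $m$ to the wall is carried by the finitely many zeros of $X$. The flow of $Y$ moves each of them, so this restriction vanishes.

*Step 3: no mass lies in the interior.* We use the construction of microlocal defect measures [19]. A positive functional on the pseudodifferential test operators that vanishes on compact operators is the integral of the principal symbol against a positive measure $\nu$ on the bundle of covector directions. Here $\nu$ projects to $m$, so it has mass one.

The symbol of $[X,B]$ is the derivative of the symbol of $B$ along the lifted flow of $X$. Hence $\nu$ is invariant under both lifted flows. By (C1), its support projects onto the whole interior.

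Over $\Omega$, the flow of $X$ sends a covector $(\zeta_I,\zeta_\alpha)$ to $(\zeta_I-t\omega'\zeta_\alpha,\zeta_\alpha)$. By recurrence, the support of $\nu$ there lies in $\{\zeta(X)=0\}$. The support is also invariant under the lift of $Y$, so differentiating $\zeta(X)$ along that lift gives $\zeta([Y,X])=0$ on it. Thus, throughout $\Omega$,

$$0=dI([Y,X])=-\omega\,G_{\alpha\alpha}.$$

Periodicity in $\alpha$ then forces $G_\alpha\equiv0$, a contradiction. $\square$

Step 3 is a form of Furstenberg's argument that invariant measures on directions are the obstruction to stretching [20]. Microlocal methods are used for random dynamics on closed manifolds in Ref. 15.

## IV. OPTIMIZATION

We now determine which parameters give mixing, and how the rate depends on the slip contrast.

*Variation of Slip Length*

For the tube put $X=X_0$ and $Y=\partial_bX_b|_{b=0}$. The following facts are proved in the Appendix.

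**Lemma 3.** For every $k>0$, the field $X_b$ is jointly analytic on $(-1,1)\times M$, and $X$ and $Y$ satisfy (C1)–(C3).

*Proof of (3) for $\kappa=0$.* By (4) and Lemma 1, it suffices to bound $\mathbb E[\delta_{i_1}^2+\delta_{i_2}^2]$ from below on unit vectors.

In case (a) we claim that $\delta_b^2+\delta_{-b}^2\ge cb^2$ for all small $b$. If not, there are $b_j\to0$ and unit vectors $F_j$ with $\delta_{\pm b_j}(F_j)=o(b_j)$. By (5),

$$\sigma_{F_j}([X_{\pm b_j},B])=o(b_j)$$

for every test operator $B$. In every $C^N$ norm,

$$X_{b_j}\to X,\qquad \frac{X_{b_j}-X_{-b_j}}{2b_j}\to Y.$$

A weak-* cluster point of the states $\sigma_{F_j}$ therefore annihilates both $[X,B]$ and $[Y,B]$. This contradicts Proposition 2.

In case (b), failure of a positive lower bound gives unit vectors with $\mathbb E\,\delta_b(F_j)^2\to0$. Along a subsequence, $\delta_b(F_j)\to0$ for almost every $b\in[b_1,b_2]$. A cluster state $\sigma$ then has $\sigma([X_b,B])=0$ for those $b$. This expression is analytic in $b$, so it vanishes on $(-1,1)$. Its value and derivative at $b=0$ again contradict Proposition 2. $\square$

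*Proof that the order $b^2$ is sharp.* Let $\bar U_b$ be the averaged transport operator of a unit cell, so that $\mathbb Ef_n=\bar U_b^nf_0$. Choose a smooth real $f=f(I)$ with compact support in $\Omega$, mean zero and $\|f\|=1$. Duhamel's formula gives

$$e^{-tX_b}f=f-b\int_0^te^{-uX}Yf\,du+O(b^2).$$

Since $Yf=G_\alpha f'$, we obtain $\bar U_bf=f+bg+O(b^2)$. Here $g$ is smooth, has compact support in $\Omega$ and has zero $\alpha$-average.

The operator $\bar U_0$ multiplies the Fourier mode $e^{i\ell\alpha}$ by $\mathbb Ee^{-i\ell\omega(I)(t_1+t_2)}$, where $t_1,t_2$ are the two durations. For $\ell\ne0$ the modulus of this factor is uniformly below one on the support of $g$. Its $I$-derivatives grow at most polynomially in $\ell$. Hence $(1-\bar U_0)\chi=g$ has a smooth solution with compact support in $\Omega$, and

$$\bar U_b(f+b\chi)=f+b\chi+O(b^2). \tag{6}$$

Since $\bar U_b$ is a contraction, the choice $f_0=f$ gives $\|\mathbb Ef_n-f\|\le C(b+nb^2)$. For small $b$ and $n\le c/b^2$, it follows that $\mathbb E\langle f_n,f\rangle^2\ge1/2$. So (3) requires $\gamma\le Cb^2$. $\square$

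*Variation of Aspect Ratio*

The rectangle has corners, so Proposition 2 does not apply to it. Instead we continue the invariance equations analytically in $\lambda$ to the wide-channel limit, where the flow is explicit. The widths actually used stay in $[\lambda_1,\lambda_2]$. The Appendix proves the following.

**Lemma 4.** Let $k>0$.

(i) $H_{\lambda,\pm}(\xi,s)$ is jointly analytic on $(0,\infty)\times(0,1)^2$, is even about $\xi=1/2$, and tends to zero at the boundary of the square.

(ii) As $\lambda\to\infty$, $H_{\lambda,+}\to h(s)$ and $H_{\lambda,-}\to-h(1-s)$ in $C^1_{\rm loc}$, where $h$ is analytic on $(0,1)$.

(iii) $h>0$ on $(0,\tfrac12]$, and the functions $h'(s)$ and $h'(1-s)$ are linearly independent.

By (i), trajectories on nonzero levels of $H$ stay in compact sets. The zero level has measure zero, so the flows are defined almost everywhere for all time.

*Proof of Theorem 1.* Suppose that $\|TF\|=\|F\|$. By Lemma 1, $F(\xi,s,\xi',s')$ is invariant under the two-particle flow for both signs and almost every $\lambda\in[\lambda_1,\lambda_2]$. In the sense of distributions,

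$$(X_{\lambda,\pm}+X'_{\lambda,\pm})F=0, \tag{7}$$

where the prime marks the second particle. Tested against a compactly supported function, the left side is analytic in $\lambda$. So (7) holds for all $\lambda>0$. Letting $\lambda\to\infty$ gives

$$h'(s)F_\xi+h'(s')F_{\xi'}=0,\qquad h'(1-s)F_\xi+h'(1-s')F_{\xi'}=0.$$

The determinant of this system is analytic in $(s,s')$ and, by (iii), not identically zero. Hence $F$ depends only on $(s,s')$.

Equation (7) now reads $H_\xi(\xi,s)F_s+H_\xi(\xi',s')F_{s'}=0$. Replacing $\xi'$ by $1-\xi'$ reverses the sign of the second term. Therefore $H_\xi(\xi,s)F_s=0$.

Fix $s_0\in(0,1)$. By (iii), at least one of $h(s_0)$ and $h(1-s_0)$ is positive. For large $\lambda$, one of the functions $H_{\lambda,\pm}(\cdot,s_0)$ is therefore nonzero at $\xi=1/2$. It tends to zero at both ends, so its $\xi$-derivative is nonzero somewhere. Thus $F_s=0$ near every $s_0$, and likewise $F_{s'}=0$. So $F$ is constant, and hence zero.

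We finish with a standard argument for contractions [21]. For any $F$, the sequence $\|T^nF\|$ converges, so $(1-T^*T)^{1/2}T^nF\to0$. Every weak limit point $F_*$ of $T^nF$ therefore satisfies $\|TF_*\|=\|F_*\|$, and must vanish. So $T^n\to0$ weakly, and (4) gives the theorem. $\square$

## V. FINITE TIME TRANSPORT

We now include cross-stream diffusion in the bends of the tube. In physical coordinates,

$$\partial_\tau f\pm\frac{\nabla^\perp\psi\cdot\nabla f}{w}=\frac{\kappa}{w}\Delta f,\qquad 0\le\tau\le|t|,$$

with no flux through the wall. Let $U^\kappa$ be the solution operator of a half cell, in reference coordinates.

Let $L$ be the operator on $L^2(\mu)$ associated with the form $\mathcal E(f)=\int|\nabla f|^2\,dx\,dy$. Let $\Pi$ be its spectral projection onto $[0,1/\kappa]$, and put $\Pi'=1-\Pi$. By Weyl's law, the $j$th eigenvalue of $1+L$ is comparable to $j$.

**Lemma 5.** Let $\Lambda=\|f\|^2-\|U^\kappa f\|^2$. Then, uniformly in $\kappa>0$,

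$$\|U^\kappa f-Uf\|^2+\|\Pi'f\|^2\le C\Lambda .$$

*Proof.* Let $g(\tau)$ be the solution pulled back by the advecting flow, so that $g(0)=f$. It satisfies $\partial_\tau\langle g,v\rangle=-\kappa\,\mathcal E_\tau(g,v)$, where the symmetric forms $\mathcal E_\tau$ are uniformly comparable to $\mathcal E$. In particular $\kappa\int\mathcal E(g)\,d\tau\le C\Lambda$.

Unit vectors $v$ in the range of $\Pi$ have $\mathcal E(v)\le1/\kappa$. Testing against them gives $\|\Pi(g(\tau)-f)\|^2\le C\Lambda$.

Testing against $\Pi g$ shows that $\|\Pi g\|^2$ varies by at most $C\Lambda$ over the half cell. So does $\|g\|^2$, and hence so does $\|\Pi'g\|^2$. Moreover,

$$\int\|\Pi'g\|^2d\tau\le\kappa\int\mathcal E(g)\,d\tau\le C\Lambda.$$

Since $|t|\ge c$, we conclude that $\|\Pi'g(\tau)\|^2\le C\Lambda$ for every $\tau$. Adding the two spectral parts proves the lemma. $\square$

*Proof of (3) for $\kappa>0$.* Write $W^\kappa=U^\kappa\otimes U^\kappa$ and $W=U\otimes U$. Applying Lemma 5 to one tensor factor at a time gives

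$$\|W^\kappa F-WF\|^2\le C(\|F\|^2-\|W^\kappa F\|^2).$$

With $T_j^\kappa=\mathbb EW^\kappa$, we have

$$d_j^\kappa(F):=\|F\|^2-\|T^\kappa_jF\|^2=\mathbb E\big(\|F\|^2-\|W^\kappa F\|^2\big)+\operatorname{Var}(W^\kappa F).$$

It follows that $d_j(F)=\operatorname{Var}(WF)\le Cd^\kappa_j(F)$ and $\|T_j^\kappa F-T_jF\|^2\le Cd_j^\kappa(F)$. The proof of Lemma 1 therefore applies to $T^\kappa=T_2^\kappa T_1^\kappa$, with the same right side and a constant independent of $\kappa$. Section IV bounds that right side from below. This completes the proof of Theorem 2. $\square$

Define the mixing length $n_*$ as the least $n$ for which $\mathbb E\|f_n\|^2\le\frac12\|f_0\|^2$ for all $f_0\in\mathcal H$.

**Theorem 3.** Assume the hypotheses of Theorem 2, and reduce $\gamma$ by a constant factor if necessary.

(i) For each $\kappa\ge0$, almost every channel has a finite constant $K$ such that

$$\|f_n\|_{H^{-1}}\le Ke^{-\gamma n/8}\|f_0\|_{H^1}\qquad\text{for all } n \text{ and all } f_0\in\mathcal H\cap H^1.$$

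(ii) For $0<\kappa\le\frac12$,

$$\mathbb E\|f_n\|^2\le C\kappa^{-1}e^{-\gamma n}\|f_0\|^2,\qquad c\log\frac1\kappa\le n_*\le\frac C\gamma\log\frac1\kappa .$$

In case (a), also $n_*\ge c/(b^2+\kappa)$.

*Proof.* (i) Let $S_n$ be the map $f_0\mapsto f_n$ on $\mathcal H$. Expand in eigenfunctions of $L$ and use (3) and Weyl's law. The squared Hilbert–Schmidt norm of $(1+L)^{-1}S_n(1+L)^{-1}$ then has mean at most $Ce^{-\gamma n}$. After multiplication by $e^{\gamma n/2}$ these means are summable, so almost surely the norm is $O(e^{-\gamma n/4})$. Interpolating with $\|S_n\|\le1$ gives

$$\|(1+L)^{-1/2}S_n(1+L)^{-1/2}\|\le Ke^{-\gamma n/8}.$$

(ii) The rank of $\Pi$ is at most $C/\kappa$, so (3) gives $\mathbb E\|\Pi f_n\|^2\le C\kappa^{-1}e^{-\gamma n}\|f_0\|^2$. Lemma 5 gives $\|f_{n+1}\|^2\le\|f_n\|^2-c\|\Pi'f_n\|^2$. Therefore

$$\mathbb E\|f_{n+1}\|^2\le(1-c)\,\mathbb E\|f_n\|^2+C\kappa^{-1}e^{-\gamma n}\|f_0\|^2 .$$

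Iterating, with $e^{-\gamma}\ge1-c/2$, proves both upper bounds.

For the logarithmic lower bound, fix a smooth $f_0$ and pull the solution back through all $n$ cells. The resulting forms satisfy $\mathcal E_\tau\le e^{Cn}\mathcal E$, and

$$\partial_\tau\|g-f_0\|^2=-2\kappa\,\mathcal E_\tau(g,g-f_0)\le\tfrac\kappa2\,\mathcal E_\tau(f_0).$$

Hence $\|f_n\|\ge\|f_0\|-C\kappa^{1/2}e^{Cn}$, which gives $n_*\ge c\log(1/\kappa)$.

Finally, for small $b$ the function in (6) stays smooth and supported away from the wall while it is advected through one unit cell. By Duhamel's formula, diffusion adds only $O(\kappa)$ to (6). Thus $\|\mathbb Ef_n-f\|\le C(b+n(b^2+\kappa))$, which gives the last bound. $\square$

## VI. CONCLUDING REMARKS

We have shown that the slip mixer can be made to mix its whole cross section without leaving the plane. The required variation between cells is arbitrarily small, and no threshold in slip length or Reynolds number has to be exceeded. In the tube, mixing is exponential for all square-integrable inlet profiles in the sense of (3). Neither the factor $b^{-2}$ nor the factor $\log\mathrm{Pe}$ in the mixing length can be removed, although we do not claim that their product is sharp.

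The theorems concern the fully developed Dean model with the junctions of Sec. II, not the full three-dimensional Navier–Stokes flow. The constant in the rate comes from a compactness argument and is not explicit. For the rectangle we obtain no rate, which would require an analysis of the corner eddies. Whether an exactly periodic slip pattern can mix completely is not settled here.

## APPENDIX: SOLUTION OF THE VELOCITY FIELD

We use a standard regularity result [22]. The solution of a regular elliptic boundary value problem with analytic data is analytic in the interior, and up to the boundary when that is analytic, with estimates locally uniform in the coefficients. If the problem is uniquely solvable and depends analytically on a parameter, the solution extends holomorphically in that parameter. It is then jointly analytic.

*Round tube: proof of Lemma 3*

Take $C_1=4$ and $C_2=-288$. The slip length is positive, so the energy identity gives unique solvability of (1) and (2). The maximum principle gives $w_b>0$ on the closed disc. Writing $Q_b$ as a gradient plus a perpendicular gradient reduces (2) to scalar elliptic problems. Thus $w_b$, $\psi_b$, $Q_b$, $N_b$ and $X_b$ are jointly analytic.

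Put $z=1-r^2$, $A=1+2k$ and $q=k/(1+k)$. Navier's condition for $\psi$ is

$$\psi_r+k(1+b\sin\phi)(\psi_{rr}-\psi_r)=0.$$

For $b=0$ and a mode $r^\ell(c_1z+c_2z^2+\cdots)e^{i\ell\phi}$, the left side has amplitude $-2[(1+2k\ell)c_1-4kc_2]$.

Expand $w=w_0+bw_1+\cdots$ and $\psi=\psi_0+b\psi_1+\cdots$. At leading order, which is Dean's problem with uniform slip,

$$w_0=z+2k,\qquad \psi_0=yP(z),\qquad P=z^3+a_2z^2+a_1z,$$

$$a_2=3(1+4k),\qquad a_1=\frac{12k(1+4k)}{A}.$$

At first order $w_1=2qy$. The function $\psi_1$ solves $\Delta^2\psi_1=-1152\,q\,\partial_y(yw_0)$. On the wall it satisfies $\psi_1=0$ and $\psi_{1,r}+k(\psi_{1,rr}-\psi_{1,r})=-2a_1\sin^2\phi$. The solution is

$$\psi_1=q\,[R_0+(y^2-x^2)R_2],\qquad R_0=p_0z-3(a_2-1)z^2-4z^3,\qquad R_2=p_2z+3z^2,$$

$$p_0=\frac{6(1+k)(1+4k)}A-24k(1+6k),\qquad p_2=\frac{6(1+k)}A+\frac{12k}{1+4k}.$$

The total flux is even in $b$, so (2) at $b=0$ gives

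$$\partial_bN_b|_{b=0}=\frac q{w_0}\Big[z\,\mathbf e_y+\frac kA\nabla^\perp(xz)\Big].$$

Up to a constant factor, the Hamiltonian of $Y$ is $G=\psi_1+\partial_bN_b|_{b=0}\cdot\nabla\psi_0$. Substitution gives $G/q=G_0(z)+y^2G_2(z)$, where

$$G_0=R_0-(1-z)R_2+\frac{P\,[z+(k/A)(2-3z)]}{z+2k},$$

$$G_2=2R_2+\frac{-2zP'+(2k/A)(zP'-P)}{z+2k}.$$

Both functions vanish at $z=0$. Their slopes there are

$$G_0'(0)=p_0-p_2+\frac{a_1}A=-12k^2\Big[12+\frac2A-\frac4{1+4k}+\frac{4k}{A^2}\Big]<0, \tag{A1}$$

$$G_2'(0)=2p_2-\frac{a_1}k=-\frac{12k(1+8k)}{A(1+4k)}<0. \tag{A2}$$

*The wall.* Since $\psi_{0,r}=-2a_1\sin\phi$ on the wall, $X$ vanishes there only at $(\pm1,0)$. By (A1), $G_r\neq0$ at these points. This is (C2).

*Streamlines.* On the separatrix $y=0$, $G$ is nonconstant by (A1). On a streamline $yP(z)=E\neq0$, the variable $z$ ranges over an interval and

$$G/q=G_0(z)+E^2G_2(z)/P(z)^2.$$

By (A2), this rational function has a pole at $z=0$, so it is not constant. Every nonstationary interior trajectory of $X$ therefore contains a point where $X$ and $Y$ are independent.

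*Vortex centres.* Since $P,P'>0$ for $z>0$, the interior zeros of $X$ lie on $x=0$, at the roots of $D(z)=P-2(1-z)P'$. The inequality $P\le zP'$ forces $z\ge2/3$ at a root. For $z\ge2/3$,

$$D'=3a_1+a_2(10z-4)+21z^2-12z>8(2A-1).$$

Also $D(0)<0<D(1)$. So there is exactly one root in $(0,1)$, giving one centre in each half disc.

On $x=0$ we can write

$$\frac Gq=-2a_1+m_1z+m_2z^2-\frac{k(z+2A)}{A(z+2k)}\,D(z),$$

where

$$m_1=12k\Big[-5-12k+\frac1{1+4k}+\frac{3(1+4k)}A\Big],\qquad m_2=6k\Big[4+\frac1A-\frac2{1+4k}\Big]>0.$$

For $z\le1$,

$$m_1+2m_2z\le12k\Big[2-12k+\frac{4k}A+\frac{4k}{1+4k}\Big]\le24k,$$

and the coefficient of $-D$ is at least $k(2A+1)/A^2$. At the root of $D$ it follows that

$$\frac{d}{dz}\frac Gq<24k-\frac{8k(4A^2-1)}{A^2}\le0 .$$

Hence $Y$ is nonzero at both centres.

Every interior point can thus be moved to a point where $X$ and $Y$ are independent. All orbits of the group generated by the two flows are therefore open. The interior is connected, so there is only one orbit. This is (C1).

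Finally, the period of the closed streamlines in the upper half disc tends to infinity as they approach its boundary, which contains stagnation points. The period therefore has nonzero derivative on some annulus. This is (C3). $\square$

*Rectangle: proof of Lemma 4*

Take $C_1=2$ and $C_2=420$. Reflection in the midplane gives $H_{\lambda,-}(\xi,s)=-H_{\lambda,+}(\xi,1-s)$, so we treat type $+$. Put $\eta=(1+2k)/(1+k)\in(1,2)$ and $W=y(\eta-y)$.

Let $e_j$ be the orthonormal eigenfunctions of $-\partial_y^2$ with $e_j(0)=e_j(1)+ke_j'(1)=0$, and let $\omega_j^2$ be their eigenvalues. Then

$$w=W(y)-\sum_j\langle W,e_j\rangle\,e_j(y)\,\frac{\cosh\omega_jx}{\cosh(\omega_j\lambda/2)}. \tag{A3}$$

The stream function belongs to $H^2$, vanishes on the boundary, and has zero normal derivative on the three no-slip walls. On this space it solves the variational problem with the form

$$\int\nabla^2\psi:\nabla^2v+\frac1k\int_{y=1}\psi_yv_y .$$

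(i) After $x$ is rescaled by $\lambda$, the form is coercive and depends analytically on $\lambda$, as does the forcing. So $\psi$ is jointly analytic in the interior. The series (A3) shows the same for the coordinates $(\xi,s)$. Evenness follows from the symmetry $x\to-x$, and decay at the boundary from $H^2\subset C^0$.

(ii) The $x$-independent solution is

$$\Psi=2y^7-7\eta y^6+7\eta^2y^5+\beta_3y^3+\beta_2y^2,$$

$$\beta_2=\frac{84\eta^3-217\eta^2+190\eta-56}{3\eta-2},\qquad \beta_2+\beta_3=-(7\eta^2-7\eta+2)<0 .$$

Let $\theta(x)$ be a cutoff that vanishes near the side walls and equals one at distance $d\ge1$ from them. By (A3), $\psi-\theta\Psi$ solves the variational problem with a forcing of local size $O(e^{-cd})$.

Poincaré's inequality in $y$ makes the form coercive on $H^2$ uniformly in $\lambda$. It remains coercive after conjugation by a smooth weight comparable to $e^{c'd}$, if $c'<c$ is small. Hence $\psi-\theta\Psi=O(e^{-c'd})$ locally in $H^2$, and in $C^1$ on interior sets by elliptic estimates. This decay dominates the factor $\lambda$ introduced by rescaling $x$.

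Together with (A3), this proves (ii), where $h$ is defined by

$$h(s(y))=\Psi(y),\qquad s(y)=\int_0^yW\Big/\int_0^1W .$$

(iii) Compare $\Psi$ with the no-slip solution in a gap of height $\eta$,

$$\Psi_*=y^2(\eta-y)^2(\eta-2y)(\eta^2+\eta y-y^2).$$

The quotient $(\Psi-\Psi_*)/y^2$ is affine in $y$. At $y=1$ it equals $-\Psi_*(1)>0$. At $y=0$ it equals

$$\beta_2-\eta^5=\frac{(\eta-1)^2(2-\eta)(3\eta^3+10\eta^2+25\eta-28)}{3\eta-2}>0 .$$

So $\Psi>\Psi_*\ge0$ on $(0,\eta/2]$. The profile $W$ is symmetric about $\eta/2$, and the channel omits the interval $(1,\eta)$. Therefore $s(\eta/2)>1/2$, which gives $h>0$ on $(0,\frac12]$.

Since $W(1)>0$, the function $h$ is analytic at $s=1$. Near $s=0$, put $\tilde s=y^2-2y^3/(3\eta)$, which is proportional to $s$. Then

$$h=\beta_2\tilde s+\Big(\beta_3+\frac{2\beta_2}{3\eta}\Big)\tilde s^{3/2}+O(\tilde s^2).$$

The second coefficient is negative, because $\beta_2>0$ and $\beta_2+\beta_3<0$. So $h''$ is unbounded at $s=0$ and bounded at $s=1$. It follows that $h'(s)$ and $h'(1-s)$ are linearly independent. $\square$
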